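# Necessary and Sufficient Conditions for Adaptive Testing with High-Dimensional Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adaptive tests for high-dimensional data combine $L_q$-norm based U-statistics, whose asymptotic normality and independence are known under moment and cumulant conditions. In this article, we determine exactly when these conclusions hold, for kernels of any order and degeneracy, assuming only finite second moments. The result rests on a Lindeberg–Feller theorem for arbitrary U-statistics of fixed order whose kernels vary with the sample size. For order-one kernels, the criterion reduces to one spectral condition on the covariance matrix together with Lindeberg conditions. We also prove the conjecture of Zhang, Wang and Shao on the U-statistic with monotone indices, with an explicit limiting variance and under conditions that are again necessary and sufficient.

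## 1. Introduction

Many hypotheses about high-dimensional data state that a long vector $\Theta=(\theta_l)_{l\in\mathcal L}$ of means, covariances or rank correlations is zero. Sum-of-squares tests (Chen and Qin, 2010) suit alternatives with many small entries, while maximum-type tests (Cai, Liu and Xia, 2014) suit those with a few large ones. He et al. (2021) estimated $\sum_l\theta_l^q$ without bias for several $q$. For means and covariances they showed that the estimators are asymptotically normal and independent, so that their $p$-values are easily combined.

Zhang, Wang and Shao (2023), ZWS below, extended this to kernels of any order. Their main result (Theorem 3.5) assumes a dominant Hoeffding projection, bounded moments of order at least four, a trace condition and summability of cumulants. They also proposed a faster statistic with monotone indices and left its limit theory as a conjecture. Zhao, Wang and Feng (2026) take the ZWS conditions as hypotheses in their study of rank tests.

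For general U-statistics with varying kernels, sufficient conditions for normality are due to Hall (1984), Jammalamadaka and Janson (1986), de Jong (1987, 1990) and Döbler and Peccati (2017, 2019). The closest to our work is Döbler and Peccati (2019), who bound the normal approximation error by contraction norms of kernels with finite fourth moments. De Jong's partial converse concerns degenerate statistics and needs further moment assumptions. Exact criteria are known on a fixed Gaussian chaos (Nualart and Peccati, 2005; Peccati and Tudor, 2005), and Herry, Malicet and Poly describe the limit laws of polynomials in i.i.d. variables with a fixed law having all moments. We know of no necessary and sufficient condition for general U-statistics with varying kernels.

In this article, we give such a condition and draw three consequences.

1. The normality and independence in the main theorem of ZWS are characterized with no assumption beyond second moments, under the null and the alternative (Theorem 3.3).
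2. For order-one kernels the characterization is explicit (Theorem 3.1). It shows that the fourth-cumulant bound of ZWS can be relaxed by a factor $o(n^q)$, and by no more.
3. The conjecture on monotone indices holds, with an explicit constant (Theorem 4.1).

Section 2 recalls the statistics, Section 3 contains the main theory, and Section 4 treats monotone indices and studentization. Section 5 concludes. Examples and proofs are collected in the supplement.

**Notations.** We write $[k]=\{1,\dots,k\}$, $x_J=(x_j)_{j\in J}$ and $P^n_k=n!/(n-k)!$, and $\sum^*$ runs over distinct indices. For a function $f$ of $k$ observations, $\|f\|$ is its $L^2$ norm and $\operatorname{sym}f$ is its average over permutations of the arguments. The operator $E_i$ integrates out the $i$th observation, and $f$ is *canonical* if $E_if=0$ for all $i\in[k]$. Limits are taken as $n\to\infty$. The law of the data, the kernels and the finite set $\mathcal L$ may depend on $n$, but all orders are fixed. Results of ZWS are numbered as in their March 2023 preprint.

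## 2. Background

### 2.1 One-Sample Test

Let $X_1,\dots,X_n$ be i.i.d. with law $P$. For $l\in\mathcal L$, let $h_l$ be a symmetric, square-integrable kernel of order $r$ with mean $\theta_l$. The null hypothesis is $\Theta=0$. For even $q$, put $\kappa=\sum_l h_l^{\otimes q}$, a kernel of order $qr$. The full and the monotone statistics are

$$U_{n,q}=\frac1{P^n_{qr}}\sum\nolimits^*\kappa(X_{i_1},\dots,X_{i_{qr}}),\qquad U^M_{n,q}=\binom n{qr}^{-1}\sum_{i_1<\dots<i_{qr}}\kappa(X_{i_1},\dots,X_{i_{qr}}).$$

Both have mean $\|\Theta\|_q^q=\sum_l\theta_l^q$.

### 2.2 Motivating Examples

The following cases are worked out in Appendix A.

- **Mean testing with heavy tails.** In the independent component model with uniformly square-integrable components, normality depends on the covariance matrix alone.
- **Mean testing with sparse data.** Suppose there are $L\to\infty$ independent coordinates, each a scaled random sign with probability $\pi$ and zero otherwise. Then normality holds exactly when $L(n\pi)^q\to\infty$.
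- **Component-wise independence testing.** Every symmetric rank kernel is covered whenever $n$ and the dimension tend to infinity. This includes degenerate kernels such as Hoeffding's $D$.

## 3. Theoretical Analysis

### 3.1 Asymptotic Theory for Order-One Kernels

Let $r=1$, $y_{i,l}=h_l(X_i)$, $\Sigma=(\sigma_{ll'})=\operatorname{var}\{(y_{1,l})_l\}\ne0$ and $\|\Sigma\|_q^q=\sum\sigma_{ll'}^q$. Define $M_2=\Sigma$, and $M_q=(|\sigma_{ll'}|^{q/2})$ for $q\ge4$. The spectral condition is

$$\|M_q\|_{\rm op}=o(\|M_q\|_F).\tag{S}$$

For $j\in[q]$, define the nonnegative variables with mean one

$$Q_j=\|\Sigma\|_q^{-q}\sum_{l,l'}\sigma_{ll'}^{\,q-j}\prod_{i=1}^jy_{i,l}\,y_{i,l'}.$$

**Theorem 3.1 ($r=1$).** *Under the null, for even $q$,*

$$(q!)^{-1/2}n^{q/2}\|\Sigma\|_q^{-q/2}U_{n,q}\xrightarrow{\mathcal D}N(0,1)$$

*if and only if (S) holds and*

$$E[Q_j;\,Q_j>\varepsilon n^j]\to0\quad\text{for all }\varepsilon>0\text{ and }q/2<j\le q.\tag{1}$$

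*If this convergence holds for each $q$ in a finite set, the statistics are asymptotically jointly independent. When fourth moments exist, (1) is implied by*

$$\sum_{l_1,\dots,l_4}\operatorname{cum}^q(y_{1,l_1},\dots,y_{1,l_4})=o\big(n^q\|\Sigma\|_q^{2q}\big).\tag{2}$$

*Remark.* ZWS require the sum in (2) to be $O(\|\Sigma\|_q^{2q})$. Appendix A.2 shows that $o$ cannot be replaced by $O$ in (2).

*Remark.* Assumption 3(a) of ZWS is (S) without the absolute values in $M_q$. This matters for $q=6,10,\dots$, and Appendix A.3 gives a counterexample to their Theorem 3.5 as first printed. The absolute values are present in the restatement by Zhao, Wang and Feng (2026), which follows a later version of ZWS.

### 3.2 A Lindeberg–Feller Theorem for U-Statistics

For $f\in L^2(P^k)$ and $J\subseteq[k]$, define $f_J\ge0$ by

$$f_J^2(X_J)=E[f^2(X_{[k]})\mid X_J].$$

Let $\|f\|_J$ be the norm of the integral operator with kernel $f(x_J,x_{J^c})$. Such quantities are familiar from moment inequalities for U-statistics (Giné, Latała and Zinn, 2000). For a sequence of kernels with bounded norms, consider the contraction and Lindeberg conditions

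$$\|f\|_J\to0\quad\text{for all }\emptyset\ne J\subsetneq[k],\tag{C}$$

$$E[f_J^2;\,f_J^2>\varepsilon n^{|J|}]\to0\quad\text{for all }\emptyset\ne J\subseteq[k]\text{ and }\varepsilon>0.\tag{L}$$

Both are preserved by permuting arguments and by linear combinations with bounded coefficients; for (L), use $(f+g)_J\le f_J+g_J$. Condition (L) is equivalent to $E(f_J^2-\varepsilon n^{|J|})_+\to0$ for all such $J$ and $\varepsilon$.

For symmetric canonical $f$, write

$$S_n(f)=\binom nk^{-1/2}\sum_{i_1<\dots<i_k}f(X_{i_1},\dots,X_{i_k}).$$

Then $ES_n^2(f)=\|f\|^2$, and terms of different orders are orthogonal.

**Theorem 3.2.** *Fix $K\ge1$.*

*(i) Let $F_n=\sum_{k=1}^KS_n(f_k)$, where $f_k$ is symmetric and canonical of order $k$ and $\sum_k\|f_k\|^2\to1$. Then $F_n\xrightarrow{\mathcal D}N(0,1)$ if and only if every $f_k$ satisfies (C) and (L).*

*(ii) Let $F_n$ be a U-statistic of order $K$ with any measurable symmetric kernel depending on $n$, possibly without moments. Then $F_n\xrightarrow{\mathcal D}N(0,1)$ if and only if $F_n=G_n+o_p(1)$, where $G_n$ has the form in (i) and its kernels satisfy (C) and (L).*

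*(iii) If finitely many U-statistics of the same sample each converge to $N(0,1)$, then every subsequential joint limit is Gaussian. If they have the form in (i), they are asymptotically independent if and only if their covariances tend to zero.*

For $K=1$, part (i) is the Lindeberg–Feller theorem for i.i.d. rows. For general $K$, it shows that non-normal Hoeffding components can never add up to a normal limit. The sufficient conditions of Döbler and Peccati (2019) include (C) and the Lyapunov form $Ef_J^4=o(n^{|J|})$ of (L). The main new point is necessity, which we derive from the tails of the limit law.

### 3.3 Asymptotic Theory for Kernels with Higher Order

Write $h_l(x_{[r]})=\sum_{J\subseteq[r]}h_l^{(|J|)}(x_J)$, where $h_l^{(0)}=\theta_l$ and the other terms are canonical. For $\mathbf t\in\{0,\dots,r\}^q$, let $|\mathbf t|=\sum_ct_c$ and

$$T_{\mathbf t}=\sum_lh_l^{(t_1)}\otimes\dots\otimes h_l^{(t_q)},\qquad\Phi_{q,k}=\sum_{|\mathbf t|=k}\ \prod_{c=1}^q\binom r{t_c}\operatorname{sym}T_{\mathbf t}.$$

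Expanding the product in $\kappa$, as in Lemma 3.2 of ZWS, gives

$$U_{n,q}-\|\Theta\|_q^q=\sum_{k=1}^{qr}\binom nk^{-1/2}S_n(\Phi_{q,k}).\tag{3}$$

Assume that $v_{n,q}^2=\operatorname{var}(U_{n,q})>0$, and put $f_{q,k}=\binom nk^{-1/2}\Phi_{q,k}/v_{n,q}$, with $f_{q,k}=0$ for $k>qr$.

**Theorem 3.3 (General case).** *Under the null or the alternative,*

$$\big(U_{n,q}-\|\Theta\|_q^q\big)/v_{n,q}\xrightarrow{\mathcal D}N(0,1)$$

*if and only if every $f_{q,k}$ satisfies (C) and (L). If this holds for each $q$ in a finite set, the statistics are asymptotically jointly independent if and only if $\sum_k\langle f_{q,k},f_{q',k}\rangle\to0$ for all distinct $q,q'$ in the set.*

The criterion simplifies when one projection dominates. Under the null, let $s$ be the least $t$ for which some $h_l^{(t)}\ne0$. Put

$$g_l=h_l^{(s)},\qquad T_q=\sum_lg_l^{\otimes q},\qquad H_q=\operatorname{sym}T_q.$$

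Following ZWS, let $\sigma_t(l,l')=\langle h_l^{(t)},h_{l'}^{(t)}\rangle$, $\Sigma_t(q)=\sum_{l,l'}\sigma_t^q(l,l')$ and $\tilde\Sigma_s(q)=\|H_q\|^2$. Note that $\|T_q\|^2=\Sigma_s(q)$. The next assumption is their Assumption 2.

**Assumption 1.** (a) $\Sigma_t(q)=o(n^{q(t-s)}\Sigma_s(q))$ for $s<t\le r$. (b) $\Sigma_s(q)=O(\tilde\Sigma_s(q))$.

From now on, (S) refers to the matrix $(\sigma_s(l,l'))$. For $0\le a\le s$, take disjoint index sets $A,A'$ of size $a$ and $B,B'$ of size $s-a$. Define functions of $(l_1,\dots,l_4)$ by

$$\gamma_a=E[g_{l_1}(X_A,X_B)\,g_{l_2}(X_{A'},X_B)\,g_{l_3}(X_{A'},X_{B'})\,g_{l_4}(X_A,X_{B'})],$$

$$\mu_a=E[g_{l_1}(X_A,X_B)\,g_{l_2}(X_A,X_B)\,g_{l_3}(X_A,X_{B'})\,g_{l_4}(X_A,X_{B'})].$$

The first exists for square-integrable kernels. We use the second only when fourth moments exist. Degenerate kernels need one more condition, which is empty when $s=1$:

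$$\sum_{l_1,\dots,l_4}\gamma_a^q=o(\Sigma_s^2(q))\quad\text{for }1\le a<s.\tag{D}$$

**Lemma 3.4.** *For even $q$, the kernel $T_q/\|T_q\|$ satisfies (C) if and only if (S) and (D) hold. It satisfies (L) if*

$$\sum_{l_1,\dots,l_4}\mu_a^q=o(n^{qa}\Sigma_s^2(q))\quad\text{for }1\le a\le s.\tag{4}$$

**Corollary 3.5.** *Under the null and Assumption 1,*

$$[(qs)!]^{-1/2}\binom rs^{-q}n^{qs/2}\,\tilde\Sigma_s^{-1/2}(q)\,U_{n,q}\xrightarrow{\mathcal D}N(0,1)$$

*if and only if $H_q/\|H_q\|$ satisfies (C) and (L). It suffices that (S) and (D) hold and that $T_q/\|T_q\|$ satisfies (L). For $s=1$ these conditions are also necessary. Statistics with distinct $q$ that converge in this way are asymptotically jointly independent.*

*Remark.* Assumption 3(b1) of ZWS makes the sums in (4) of order $O(\Sigma_s^2(q))$. Condition (D) is a special case of their Assumption 3(b2), in the form given by Zhao, Wang and Feng (2026, equation (2.8)).

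## 4. Test Statistics and Computation

### 4.1 The Asymmetric U-statistic

ZWS showed that $U^M_{n,q}$ can be computed in $O(n^r|\mathcal L|)$ operations. In their Section 4.2, they conjectured that it is asymptotically normal, with an undetermined variance constant, and asymptotically independent across $q$.

Let $K=qr$ and $k=qs$. Let $\mathcal J$ consist of the subsets of $[K]$ with exactly $s$ elements in each of the $q$ consecutive blocks of length $r$. For $J=\{j_1<\dots<j_k\}$, define the gaps $e_b(J)=j_{b+1}-j_b-1$, where $j_0=0$ and $j_{k+1}=K+1$. Set

$$C_{q,r,s}=\frac{(K!)^2}{(2K-k)!}\sum_{J,J'\in\mathcal J}\ \prod_{b=0}^k\binom{e_b(J)+e_b(J')}{e_b(J)}.$$

**Theorem 4.1.** *Under the null and Assumption 1(a), for even $q$,*

$$n^{qs/2}\,\Sigma_s^{-1/2}(q)\,U^M_{n,q}\xrightarrow{\mathcal D}N(0,C_{q,r,s})$$

*if and only if (S) and (D) hold and $T_q/\|T_q\|$ satisfies (L). Statistics with distinct $q$, each converging as here or as in Corollary 3.5, are asymptotically jointly independent.*

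For non-degenerate kernels satisfying Assumption 1(a), the full and monotone statistics are therefore normal under exactly the same conditions. For example, $C_{2,2,1}=176/5$, while the constant for the full statistic is $32$. In this case monotone indices increase the asymptotic variance by 10%.

### 4.2 Variance Estimator

For $r=1$, ZWS considered the estimator

$$\hat\Sigma(q)=\frac1{P^n_q}\sum\nolimits^*\Big(\sum_ly_{i_1,l}\cdots y_{i_q,l}\Big)^2.$$

**Proposition 4.2.** *Under the null and (1), $\hat\Sigma(q)/\|\Sigma\|_q^q\to1$ in probability.*

Studentization thus needs no further assumption. If the conditions of Theorem 3.1 hold for all $q$ in a finite set $I$, then rejecting when the smallest $p$-value is below $1-(1-\alpha)^{1/|I|}$ has asymptotic level $\alpha$.

## 5. Conclusion

We have characterized the asymptotic normality and independence of $L_q$-norm based U-statistics and proved the conjecture on their monotone version. Our results give no rates of convergence, and they do not cover $q=\infty$, two-sample statistics or permutation variance estimators. For the full statistic with $s\ge2$, the exact criterion involves $H_q$, and the simpler conditions on $T_q$ are only proved sufficient. For $q\ge4$, we do not know whether $j=q$ alone suffices in (1).

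# Supplement

## Appendix A. Verification of Assumptions

### A.1 Mean testing with heavy tails

Let $(y_{i,l})_l=\Gamma Z_i$, where $Z_i$ has finitely many independent standardized coordinates. Suppose their squares are uniformly integrable over the coordinates and $n$. We show that (1) holds for every $\Gamma$, so that normality is equivalent to (S).

Write $H_q=\sum t_{j_1\dots j_q}Z_{1j_1}\cdots Z_{qj_q}$, so that $\|H_q\|^2=\sum t_{j_1\dots j_q}^2$. Truncate each coordinate at level $M$ and recenter it, and call the resulting kernel $H'$. By telescoping, $\|H_q-H'\|\le q\eta(M)\|H_q\|$, where $\eta(M)\to0$ as $M\to\infty$, uniformly in $n$.

The truncated coordinates satisfy $E\|\sum_ja_jZ_j'\|^4\le C_M(\sum_j\|a_j\|^2)^2$ for vectors $a_j$ in any Euclidean space. Applying this $q$ times gives $EH'^4\le C_M^q\|H_q\|^4$. Hence $Q_q=H_q^2/\|H_q\|^2$ is uniformly integrable. So are its conditional expectations $Q_j$, and (1) follows.

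### A.2 Mean testing with sparse data

Take $L\to\infty$ independent coordinates, equal to $\pm\pi^{-1/2}$ with probability $\pi/2$ each and zero otherwise. Then $\Sigma=I_L$, so (S) holds. The sum in (2) is $L(\pi^{-1}-3)^q$, so (2) holds if $L(n\pi)^q\to\infty$.

Suppose instead that $L(n\pi)^q\le C$ along a subsequence. Since $P(Q_q\ne0)\le L\pi^q$, we have $E[Q_q;Q_q\le\varepsilon n^q]\le\varepsilon C$, and (1) fails. Taking $L(n\pi)^q=1$ shows that (2) is sharp.

### A.3 The absolute values in (S)

Let $d\to\infty$ with $n$, and take centered Gaussian data with three independent blocks:

- coordinates indexed by $v\in\{\pm1\}^d$, with covariances $\sigma_{vv'}=\langle v,v'\rangle/d$;
- $\lceil4^dd^{-7/2}\rceil$ independent coordinates of variance $1$;
- $\lceil4^dd^{5/2}\rceil$ independent coordinates of variance $1/d$.

Then

$$\|\Sigma\|_q^q\sim4^d\big\{(q-1)!!\,d^{-q/2}+d^{-7/2}+d^{5/2-q}\big\}.$$

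The first block dominates for $q=6$ and is negligible for every other even $q$.

For $0<a<q$, consider

$$\tau(a)=\|\Sigma\|_q^{-2q}\sum(\sigma_{l_1l_2}\sigma_{l_3l_4})^{q-a}(\sigma_{l_1l_4}\sigma_{l_2l_3})^a.$$

This sum splits over the blocks, and the last two contribute $o(1)$. For $q\ne6$, the first block also contributes $o(1)$, by Hölder's inequality.

For independent uniform $v_1,\dots,v_4$, the four variables $\sqrt d\,\sigma_{v_1v_2}$, $\sqrt d\,\sigma_{v_2v_3}$, $\sqrt d\,\sigma_{v_3v_4}$ and $\sqrt d\,\sigma_{v_4v_1}$ converge, with all moments, to independent standard normals. So for $q=6$ we have $\tau(3)\to0$, whereas $\tau(2)\to(3/15)^2$.

Thus Assumption 3(a) of ZWS, namely $\tau(q/2)\to0$, holds for every even $q$. Their Assumptions 2 and 3(b1) hold because $r=1$ and the data are Gaussian with variances at most one. But $\tau(2)$ is one of the normalized traces in (9) below, so (C) fails for $q=6$. Hence the standardized $U_{n,6}$ does not converge to $N(0,1)$.

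### A.4 Component-wise independence testing

Let $h\ne0$ be a fixed symmetric kernel of $r$ points $(x_i,y_i)$ that depends only on the two rank vectors and has mean zero under independence. Let $\mathcal L$ be the $L=\binom p2$ pairs among $p$ independent continuous coordinates, which we may take to be uniform. We show that Corollary 3.5 and Theorem 4.1 apply whenever $n,p\to\infty$. For $q=2$, compare Leung and Drton (2018).

We first claim that

$$E[h\mid x_A,y_{[r]}]=0\quad\text{whenever }|A|<s,\tag{5}$$

and likewise with $x$ and $y$ exchanged. Let $R_A,R_A'$ be the two vectors of ranks of the points in $A$. By symmetry of $h$, its conditional mean given $x_A$, $R_A$ and $y_{[r]}$ is a function $\varphi(R_A,R_A')$. Degeneracy gives

$$0=E[h\mid x_A,y_A]=\sum_{i,j}\varphi(i,j)\,b_i(x_A)\,b_j(y_A),\qquad b_i(x_A)=P(R_A=i\mid x_A).$$

On each ordering region of $x_A$, the nonzero $b_i$ are distinct multinomial probabilities in the spacings. They are therefore linearly independent. So $\varphi=0$, which proves (5).

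View each $l$ as an edge on $[p]$. By (5) with $A=\emptyset$, a product of projections $h_l^{(t)}$ has mean zero if some vertex occurs in only one factor. The same holds if the factors containing that vertex use disjoint observations. Hence

$$\sigma_t(l,l')=0\ \ (l\ne l'),\qquad\Sigma_t(q)=L\|h^{(t)}\|^{2q},\qquad\tilde\Sigma_s(q)=L\|\operatorname{sym}(h^{(s)})^{\otimes q}\|^2.$$

The last norm is positive because the symmetric tensor algebra has no zero divisors. This gives Assumption 1 and (S).

The bounded quantity $\mu_a$ vanishes unless every vertex present occurs at least twice. This leaves $O(p^4)=O(L^2)$ quadruples, so (4) holds.

In $\gamma_a$ with $1\le a<s$, two factors share only a proper subset of their observations. By (5), $\gamma_a$ vanishes unless every vertex present occurs at least three times, which forces $l_1=\dots=l_4$. Thus $\sum\gamma_a^q=O(L)$, and (D) holds.

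## Appendix B. Technical Proofs of the Theorems

### B.1 Proof of Theorem 3.2(i): sufficiency

We prove slightly more: if every $f_k$ satisfies (C) and (L), and $\sum\|f_k\|^2\to v\ge0$, then $F_n\xrightarrow{\mathcal D}N(0,v)$.

**Truncation.** Choose $\delta_n\to0$ so slowly that $E[f_J^2;f_J>\delta_nn^{|J|/2}]\to0$ for each $f=f_k$ and each nonempty $J$. Let

$$D=\{x:\ f_J(x_J)\le\delta_nn^{|J|/2}\text{ for all }J\ne\emptyset\},\qquad f'=\prod_{i=1}^k(\mathrm{Id}-E_i)(f1_D).\tag{6}$$

Then $f'$ is symmetric and canonical. The product of operators is an orthogonal projection fixing $f$, so

$$\|f-f'\|^2\le\|f1_{D^c}\|^2\le\sum_JE[f_J^2;f_J>\delta_nn^{|J|/2}]\to0.$$

We have $(f1_D)_J\le\delta_nn^{|J|/2}$ everywhere, and each $E_i$ preserves this bound by Minkowski's inequality. Replacing $f$ by $f'$ and enlarging $\delta_n$, we may therefore assume

$$\sup(f_k)_J\le\delta_nn^{|J|/2}\ \ (J\ne\emptyset),\qquad\|f_k\|_J\le\delta_n\ \ (\emptyset\ne J\subsetneq[k]).\tag{7}$$

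**Moments.** Write $S_n(f_k)=(k!P^n_k)^{-1/2}\sum^*f_k$. Expand $EF_n^w$ according to the orders $k_1,\dots,k_w$ of the factors and the pattern of coincidences among their indices. The number of patterns does not depend on $n$. A pattern with $\nu$ distinct variables contributes

$$P^n_\nu\prod_{u=1}^w(k_u!P^n_{k_u})^{-1/2}\cdot\mathcal I,\qquad\mathcal I=\int\prod_{u=1}^wf_{k_u}\,dP^\nu,$$

where each factor is evaluated at its own variables. If some variable occurs in only one factor, then $\mathcal I=0$.

Otherwise, fix an order of the factors. Split the variables of factor $u$ into those occurring for the first time ($N_u$), those occurring for the last time ($O_u$), and the rest ($J_u$). Since $\sum_u|J_u|=\sum_uk_u-2\nu$, the coefficient of $\mathcal I$ is $O(n^{-\sum_u|J_u|/2})$.

Define $\psi_0=1$ and $\psi_u=\int\psi_{u-1}f_{k_u}\,dP(x_{O_u})$, so that $\psi_w=\mathcal I$. The function $\psi_{u-1}$ does not depend on $x_{N_u}$. The Cauchy–Schwarz inequality in $x_{O_u}$ therefore gives

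$$\|\psi_u\|\le\sup(f_{k_u})_{J_u}\,\|\psi_{u-1}\|,$$

where $(f_{k_u})_\emptyset=\|f_{k_u}\|$. By (7), the pattern contributes $O(\delta_n)$ if some $J_u\ne\emptyset$.

Now suppose that every variable occurs exactly twice, and that some factor $u$ shares variables with two different factors. Place one of these before $u$ and the other after it. Then $O_u$ and $N_u$ are nonempty, and $\|\psi_u\|\le\|f_{k_u}\|_{O_u}\|\psi_{u-1}\|$. The contribution is again $O(\delta_n)$.

In the remaining patterns, the factors form pairs that share all their variables. A pair of order $k$ can be matched in $k!$ ways, each contributing $\|f_k\|^2/k!$ asymptotically. Thus $EF_n^w$ tends to $(w-1)!!\,v^{w/2}$ for even $w$ and to $0$ for odd $w$. The method of moments completes the proof. ∎

### B.2 Proof of Theorem 3.2(i): necessity

Call a sequence $W$ of square-integrable functions of the sample *$c$-light* if $W=W'+W''$, where

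$$\limsup Ee^{cW'^2}<\infty\qquad\text{and}\qquad EW''^2\to0.$$

Call it *light* if this holds for some $c>0$. By convexity, lightness is preserved by linear combinations with bounded coefficients, and by averages of conditional expectations. The square of a light sequence is uniformly integrable.

**Lemma B.1.** *Let $\mathcal G$ be generated by some of the observations. Given $\mathcal G$, let $\xi_1,\dots,\xi_m$ be i.i.d. and centered, with $m\to\infty$. Suppose that $W=\sum_i\xi_i$ is $c$-light, and put $V=E[W^2\mid\mathcal G]$. Then, for every $\varepsilon>0$,*

$$mE[\xi_1^2;\,\xi_1^2>\varepsilon]\to0\qquad\text{and}\qquad E\big(V-1/(2c)\big)_+\to0.$$

*Proof.* First let $\mathcal G$ be trivial. Every subsequence has a further subsequence along which $W\xrightarrow{\mathcal D}W_\infty$, with $EW_\infty=0$ and $V\to v=EW_\infty^2$. The limit is infinitely divisible, and $Ee^{cW_\infty^2}<\infty$ by Fatou's lemma.

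An infinitely divisible variable $\zeta$ with nonzero Lévy measure satisfies $E\exp(a|\zeta|\log|\zeta|)=\infty$ for some $a>0$ (Sato, 1999, Theorem 26.1). Hence $W_\infty\sim N(0,v)$, and $v<1/(2c)$.

For centered i.i.d. rows whose sums have variance tending to $v>0$, convergence to $N(0,v)$ implies the Lindeberg condition (Feller, 1971, Section XV.6). If $v=0$, that condition is trivial. This proves the lemma for trivial $\mathcal G$.

In general, put

$$\Lambda=mE[\xi_1^2;\xi_1^2>\varepsilon\mid\mathcal G]+\big(V-1/(2c)\big)_+.$$

Since $\Lambda\le2V$ is uniformly integrable, it suffices to show that $\Lambda\to0$ in probability. Suppose that $P(\Lambda>\eta)>\eta$ along a subsequence. By Markov's inequality, there are $M<\infty$ and $\delta_n\to0$ such that, for large $n$, with probability greater than $1-\eta$,

$$E[e^{cW'^2}\mid\mathcal G]\le M\qquad\text{and}\qquad E[W''^2\mid\mathcal G]\le\delta_n.$$

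For each such $n$, freeze the conditioning observations at a point where these two bounds hold and $\Lambda>\eta$. The resulting sequence contradicts the first case. ∎

Now suppose that $F_n\xrightarrow{\mathcal D}N(0,1)$. Steps 1 and 2 use standard devices from decoupling theory (Kwapień, 1987; de la Peña and Giné, 1999).

**Step 1: each component is light.** Choose $M_n\to\infty$ so slowly that $F_n'=F_n1\{|F_n|\le M_n\}$ satisfies

$$\limsup Ee^{F_n'^2/4}\le2,\qquad EF_n'^2\to1.\tag{8}$$

Then $E(F_n-F_n')^2=EF_n^2-EF_n'^2\to0$, so $F_n$ is light.

For $\rho\in(0,1]$, the operator $\prod_i\{\rho\,\mathrm{Id}+(1-\rho)E_i\}$ is an average of conditional expectations. It maps $F_n$ to $\sum_k\rho^kS_n(f_k)$, which is therefore light. Taking $K$ distinct values of $\rho$ and inverting the Vandermonde matrix shows that each $S_n(f_k)$ is light.

**Step 2: decoupling.** Fix $f=f_k$. Take disjoint blocks $B_1,\dots,B_k\subseteq[n]$ of size $m=\lfloor n/k\rfloor$, and let $E_{B_j}$ integrate out block $j$. The operator $\prod_j(\mathrm{Id}-E_{B_j})$ keeps exactly those terms of $S_n(f)$ that have one index in each block. Hence

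$$W=m^{-k/2}\sum_{i_1\in B_1,\dots,i_k\in B_k}f(X_{i_1},\dots,X_{i_k})$$

is $c$-light for some $c>0$. Given blocks $2,\dots,k$, it is a sum of i.i.d. centered terms $\xi_i$, $i\in B_1$. Lemma B.1 therefore applies.

**Step 3: condition (L).** Let $\Psi(t)=(t-\varepsilon)_+$. For independent centered variables $\eta_i$ and independent random signs $\epsilon_i$,

$$E\Psi\Big(\big(\textstyle\sum\eta_i\big)^2\Big)\ge E\Psi\Big(\tfrac14\big(\textstyle\sum\epsilon_i\eta_i\big)^2\Big)\ge E\Psi\Big(\tfrac14\textstyle\sum\eta_i^2\Big)\ge\sum E\Psi(\eta_i^2/4).$$

The three inequalities use symmetrization for the convex function $\Psi(x^2)$, Jensen's inequality over the signs, and superadditivity of $\Psi$.

Fix $j\in[k]$. Apply this bound conditionally to $\xi_i$, in blocks $2,\dots,j$ in turn. Then apply Jensen's inequality in blocks $j+1,\dots,k$. The result is

$$mE\Psi(\xi_i^2)\ge m^jE\Psi\big(4^{1-j}m^{-j}f_{[j]}^2\big)=E\big(4^{1-j}f_{[j]}^2-\varepsilon m^j\big)_+.$$

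The left side tends to zero by Lemma B.1. Since $\varepsilon$ is arbitrary and $f$ is symmetric, (L) follows.

**Step 4: condition (C).** For $1\le j<k$, define a random element of $L^2(P^j)$ by

$$W_j=m^{-(k-j)/2}\sum_{i_{j+1}\in B_{j+1},\dots,i_k\in B_k}f(\,\cdot\,,X_{i_{j+1}},\dots,X_{i_k}).$$

Since $f$ is canonical, $\|W_j\|^2$ is the conditional expectation of $W^2$ given blocks $j+1,\dots,k$. With $C=1/(2c)$, Lemma B.1 and Jensen's inequality give $E(\|W_j\|^2-C)_+\to0$.

Take any sequence of unit vectors $a\in L^2(P^j)$, and put $R=\langle W_j,a\rangle$. Clipping $R$ at $\pm\sqrt C$ produces a squared error of at most $(\|W_j\|^2-C)_+$. Thus $R$ is $c'$-light for every $c'>0$.

Given blocks $j+2,\dots,k$, the variable $R$ is a sum of i.i.d. centered terms over $B_{j+1}$. Lemma B.1 yields $\limsup ER^2\le1/(2c')$ for every $c'$. Hence

$$\Big\|\int a(x_{[j]})\,f(x_{[j]},\cdot)\,dP^j\Big\|^2=ER^2\to0.$$

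Choosing $a$ to nearly attain the operator norm proves $\|f\|_{[j]}\to0$. By symmetry, (C) holds. ∎

### B.3 Proof of Theorem 3.2(ii) and (iii)

In (ii), only necessity needs proof. Choose $F_n'$ as in (8), which requires no moment assumption. Then $P(F_n'\ne F_n)\to0$ and $EF_n'\to0$. As a bounded symmetric function of the sample, $F_n'$ has a Hoeffding decomposition

$$F_n'=EF_n'+\sum_{k=1}^nS_n(f_k).$$

Partition $[n]$ into $K+1$ blocks $B_j$. For $A\subseteq[K+1]$, let $X^A$ be the sample with the blocks indexed by $A$ taken from an independent copy. Each summand of $F_n$ misses some block, so

$$\sum_A(-1)^{|A|}F_n(X^A)=0.$$

The same alternating sum for $F_n'$ thus vanishes outside an event of probability at most $2^{K+1}P(F_n'\ne F_n)$. It is bounded in $L^4$, so it tends to zero in $L^2$, uniformly over partitions. The same is then true of its conditional expectation given the original sample, which is $\prod_j(\mathrm{Id}-E_{B_j})F_n'$.

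Now assign the indices to blocks independently and uniformly. A set of more than $K$ indices meets every block with probability at least $(K+1)!/(K+1)^{K+1}$. Averaging the squared norm over partitions gives $\sum_{k>K}\|f_k\|^2\to0$.

Therefore $G_n=\sum_{k\le K}S_n(f_k)$ satisfies $F_n-G_n=o_p(1)$ and $EG_n^2\to1$. Part (i) now proves (ii).

For (iii), replace each statistic by its $G_n$, or keep it if it already has the form in (i). Pass to a subsequence along which the covariance matrix converges. The kernels of every linear combination satisfy (C) and (L). Appendix B.1 and the Cramér–Wold device then give a Gaussian limit with that covariance matrix, and both assertions follow. ∎

### B.4 Proof of Lemma 3.4

Suppose $J\subseteq[qs]$ contains $a_c$ arguments of the $c$th factor of $T_q$. Let $\mathcal T_J$ be the corresponding integral operator. Expanding the trace gives

$$\operatorname{tr}\{(\mathcal T_J^*\mathcal T_J)^2\}=\sum_{l_1,\dots,l_4}\prod_{c=1}^q\gamma_{a_c}.\tag{9}$$

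This trace lies between $\|T_q\|_J^4$ and $\|T_q\|_J^2\|T_q\|^2$. Hence (C) holds if and only if (9) is $o(\|T_q\|^4)$ for every nonempty proper $J$.

Taking all $a_c=a$ shows that $\sum\gamma_a^q\le\|T_q\|^4$ for every $a$, and that (D) is necessary. Conversely, since $q$ is even, Hölder's inequality bounds (9) by $\prod_c(\sum\gamma_{a_c}^q)^{1/q}$. So (D) handles every $J$ with some $a_c\notin\{0,s\}$.

For the remaining $J$, the trace is $\sum\gamma_0^{q-b}\gamma_s^b$ for some integer $0<b<q$. Here

$$\gamma_0=\sigma_s(l_1,l_2)\sigma_s(l_3,l_4),\qquad\gamma_s=\sigma_s(l_1,l_4)\sigma_s(l_2,l_3).$$

For $q=2$, the trace is $\operatorname{tr}M_2^4$. For $q\ge4$, define

$$\phi(b)=\sum|\gamma_0|^{q-b}|\gamma_s|^b,\qquad0\le b\le q.$$

The trace is at most $\phi(b)$, with equality when $b=2$. By Hölder's inequality, $\phi$ is log-convex, and $\phi(0)=\phi(q)=\|T_q\|^4$. Consequently, if $\phi(b)=o(\|T_q\|^4)$ for one $b\in(0,q)$, the same holds for all such $b$.

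So for every even $q$, the remaining traces are negligible exactly when $\operatorname{tr}M_q^4=o(\|T_q\|^4)$; for $q\ge4$, note that $\operatorname{tr}M_q^4=\phi(q/2)$. This is equivalent to (S), because $\|M_q\|_F=\|T_q\|$.

Finally, for nonempty $J$, Hölder's inequality, (4) and $\sum\mu_0^q=\|T_q\|^4$ give

$$E(T_q)_J^4=\sum\prod_c\mu_{a_c}\le\prod_c\Big(\sum\mu_{a_c}^q\Big)^{1/q}=o\big(n^{|J|}\|T_q\|^4\big).$$

Markov's inequality now gives (L). ∎

### B.5 Proofs of Theorem 3.3, Corollary 3.5 and Theorem 3.1

Theorem 3.3 is Theorem 3.2(i) and (iii) applied to (3).

For Corollary 3.5, Hölder's inequality gives

$$\|T_{\mathbf t}\|^2=\sum_{l,l'}\prod_c\sigma_{t_c}(l,l')\le\prod_c\Sigma_{t_c}^{1/q}(q).$$

Under the null, $T_{\mathbf t}=0$ if some $t_c<s$. Thus, by Assumption 1(a),

$$n^{-|\mathbf t|}\|T_{\mathbf t}\|^2=o\big(n^{-qs}\Sigma_s(q)\big)\quad\text{for }\mathbf t\ne(s,\dots,s).\tag{10}$$

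By Assumption 1(b), the normalized statistic equals $S_n(H_q/\|H_q\|)$ up to an error tending to zero in $L^2$. Theorem 3.2 gives the criterion. It also gives independence, because the orders $qs$ are distinct.

By Assumption 1(b), conditions (C) and (L) pass from $T_q/\|T_q\|$ to $H_q/\|H_q\|$. For $s=1$ the two kernels coincide. Lemma 3.4 completes the proof of the corollary.

For Theorem 3.1, Assumption 1 holds automatically, and $Q_j=(H_q)_{[j]}^2/\|H_q\|^2$. It remains to show that (1) implies its analogue for $j\le q/2$. By downward induction, it suffices to pass from $2j$ to $j$.

Let $A=\{Q_j>\varepsilon n^j\}$, so that $P^j(A)\le(\varepsilon n^j)^{-1}$, and put $a_{ll'}=E[1_A\prod_{i\le j}y_{i,l}y_{i,l'}]$. Since $q-2j$ is even, the Cauchy–Schwarz inequality gives

$$\big(E[Q_j;A]\big)^2=\frac{\big(\sum a_{ll'}\sigma_{ll'}^{q-j}\big)^2}{\|\Sigma\|_q^{2q}}\le\frac{\sum a_{ll'}^2\sigma_{ll'}^{q-2j}}{\|\Sigma\|_q^q}=E[Q_{2j};A\times A].$$

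For every $\eta>0$, the right side is at most $E[Q_{2j};Q_{2j}>\eta n^{2j}]+\eta/\varepsilon^2$. It therefore tends to zero.

Finally, $\mu_1$ is the fourth cumulant plus three products of covariances. The $q$th powers of each such product sum to $\|\Sigma\|_q^{2q}$. So (2) implies (4), and hence (1). ∎

### B.6 Proof of Theorem 4.1

We use a device for asymmetric U-statistics from Janson (1997, Chapter 11). Attach independent uniform labels $\tau_i\in(0,1)$ to the observations. Sorting by label leaves the law of the sample unchanged, and does not change the value of any $U_{n,q}$. Computed on the sorted sample,

$$U^M_{n,q}=\frac{K!}{P^n_K}\sum\nolimits^*\kappa(X_{i_1},\dots,X_{i_K})\,1\{\tau_{i_1}<\dots<\tau_{i_K}\}.$$

This is an ordinary U-statistic of the i.i.d. pairs $(X_i,\tau_i)$.

**Leading term.** Write $\kappa=\sum_{J\subseteq[K]}T_{\mathbf t(J)}(x_J)$, where $\mathbf t(J)$ counts the elements of $J$ in each block. Multiply the term for $J$ by $K!$ times the indicator above. The product integrates to zero in each pair indexed by $J$, so its Hoeffding components are indexed by supersets of $J$.

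A component of order $k'$ contributes $O(n^{-k'}\|T_{\mathbf t(J)}\|^2)$ to the variance. By (10), everything is negligible except the components indexed by $J$ itself, for $J\in\mathcal J$. Hence

$$U^M_{n,q}=\binom nk^{-1/2}S_n(\Phi^M)+R_n,\qquad ER_n^2=o\big(n^{-k}\Sigma_s(q)\big).$$

Here $\Phi^M$ is the symmetrization of $T_q(x)\omega(u)$ over the pairs $(x_b,u_b)$, where

$$\omega(u)=K!\sum_{J\in\mathcal J}P(\tau_1<\dots<\tau_K\mid\tau_J=u)=K!\sum_{J\in\mathcal J}\prod_{b=0}^k\frac{(u_{b+1}-u_b)^{e_b(J)}}{e_b(J)!}$$

on the simplex $0=u_0<u_1<\dots<u_k<u_{k+1}=1$, and $\omega=0$ elsewhere.

Dirichlet's integral gives $\|\omega\|^2=C_{q,r,s}$. The permuted copies of $\omega$ have disjoint supports, so $\|\Phi^M\|^2=\Sigma_s(q)C_{q,r,s}/k!$. The leading term therefore has variance asymptotic to $n^{-k}\Sigma_s(q)C_{q,r,s}$. By Theorem 3.2, the stated convergence holds exactly when $\Phi^M/\|T_q\|$ satisfies (C) and (L).

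**Transfer of the conditions.** The function $\omega$ is bounded and does not depend on $n$. We have

$$\|T_q\,\omega\|_J\le\|T_q\|_J\|\omega\|,\qquad(T_q\,\omega)_J\le(T_q)_J\sup\omega.$$

So (C) and (L) pass from $T_q/\|T_q\|$ to $\Phi^M/\|T_q\|$.

Conversely, integrate $\Phi^M$ over the box $u_b\in((b-1)/k,\,b/k)$, $b\in[k]$. The result is $cT_q$, for a constant $c>0$. Testing the operator against functions multiplied by the indicators of this box, and applying the Cauchy–Schwarz inequality, we obtain

$$c\|T_q\|_J\le\|\Phi^M\|_J,\qquad c^2(T_q)_J^2(x_J)\le\int(\Phi^M)_J^2(x_J,u_J)\,du_J.$$

The first inequality transfers (C). The second transfers (L), by Jensen's inequality for $(\,\cdot-\varepsilon n^{|J|})_+$. Lemma 3.4 now gives the stated criterion.

For distinct $q$, the leading terms of the full or monotone statistics are canonical U-statistics of the pairs with distinct orders. They are uncorrelated, so Theorem 3.2(iii) gives joint independence. ∎

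### B.7 Proof of Proposition 4.2

The ratio $\hat\Sigma(q)/\|\Sigma\|_q^q$ is the U-statistic with kernel $f^2$, where $f=H_q/\|H_q\|$. By Appendix B.5, $f$ satisfies (L).

With $D$ as in (6), put $\varphi=f^21_D$. Then $E|f^2-\varphi|\to0$, $E\varphi\le1$, and $E[\varphi\mid X_{[j]}]\le\delta_n^2n^j$. By Hoeffding's variance formula, the U-statistic with kernel $\varphi$ has variance at most a constant times

$$\sum_{j=1}^qn^{-j}E\big(E[\varphi\mid X_{[j]}]\big)^2\le q\delta_n^2\to0.$$

Its mean tends to one, and it differs from the ratio by $o(1)$ in $L^1$. This proves the proposition. ∎
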